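\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{examples}[prop]{Examples}
\newtheorem{lab}[prop]{}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sxdeg}{sxdeg}
\DeclareMathOperator{\tr}{tr}

\renewcommand{\subset}{\subseteq}
\newcommand{\bil}[2]{\langle{#1},{#2}\rangle}
\newcommand{\lpow}{[\![}
\newcommand{\rpow}{]\!]}

\begin{document}

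\title[Generic spectrahedral shadows are representable by small blocks]
{Generic spectrahedral shadows in $\R^n$\\
are representable by blocks of size $\sqrt{2n}+\frac32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scheiderer proved that smooth hyperbolicity cones have semidefinite
lifts with blocks of size two. We bound the block size without any
smoothness assumption. A generic spectrahedral shadow in $\R^n$ has a
lift with blocks of size at most $\sqrt{2n}+\frac32$, whatever the size
of its defining matrices and the number of auxiliary variables. The
integer part of this bound is optimal for a set of $n$ of density one,
and is never off by more than one. For the hyperbolicity cone of a
generic large symmetric determinant, the optimal block size is the
highest multiplicity on the boundary (or two, in the smooth case). The
main tool is a theorem on arbitrary lifts: if strict complementarity
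never fails by more than $k$, then blocks of size $k+2$ suffice.
\end{abstract}

\maketitle

\section{Introduction}

Given real symmetric $d\times d$-matrices $A_0,\dots,A_n$ and
$B_1,\dots,B_p$, the convex set
\begin{equation}\label{shadow}
K\>=\>\Bigl\{x\in\R^n\colon\exists\,y\in\R^p\ \
A_0+\sum_{i=1}^nx_iA_i+\sum_{j=1}^py_jB_j\succeq0\Bigr\}
\end{equation}
is called a \emph{spectrahedral shadow}, and \eqref{shadow} is a
\emph{lifted linear matrix inequality (LMI)} for $K$. One set has many
such descriptions, and it is desirable to find one that splits into
small diagonal blocks. Averkov's \emph{semidefinite extension degree}
$\sxdeg(K)$ is the least $\rho$ for which $K$ has a lifted LMI with all
blocks of size at most $\rho$ \cite{av}. Polyhedra are the sets with
$\sxdeg\le1$, and second-order cone representable sets are those with
$\sxdeg\le2$.

Lower bounds for this invariant go back to Fawzi \cite{fa}, and were
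developed by Averkov \cite{av,av2} and Saunderson \cite{sa}. They rest
on neighborliness, and show for example that the cone of positive
semidefinite $d\times d$-matrices has extension degree $d$. General
upper bounds are due to Scheiderer. He treated convex sets in the plane
\cite{sch:plane} and convex hulls of curves \cite{sch:curves}. In
\cite{sch:smooth} he showed that $\sxdeg\le2$ holds for Nash-smooth
convex bodies of positive curvature and for Nash-smooth hyperbolicity
cones, which sharpens a theorem of Netzer and Sanyal \cite{ns}.

Since then, Kummer and Netzer \cite{kn} have reported a proof that the
cones of strictly hyperbolic forms are spectrahedral, and a
hyperbolicity cone with no semidefinite lift at all has been announced
\cite{oai}. This draws attention to the role of singularities. They
cannot be dismissed as exceptional: from dimension three on, spectrahedra
have singular boundary points that survive every small perturbation of
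the matrices. For general dense matrices in \eqref{shadow} and $n\ge3$,
we know of no earlier bound that improves on the trivial one,
$\sxdeg(K)\le d$.

We prove that, generically, $d$ and $p$ play no role at all.

\begin{thm}\label{generic}
Let $n\ge1$, and let $D$ be the integer nearest to $\sqrt{2n}$, so that
$\binom D2<n\le\binom{D+1}2$.
\begin{itemize}
\item[(a)]
For all $d$ and $p$, and for all tuples $(A_i,B_j)$ outside a proper
real algebraic subset, the set \eqref{shadow} satisfies
$\sxdeg(K)\le D+1$.
\item[(b)]
If $n\ge\binom D2+4$, there are $d$, $p$ and a non-empty open set of
tuples, almost all of which give $\sxdeg(K)=D+1$. For the remaining $n$
the same holds with $D$ in place of $D+1$.
\end{itemize}
\end{thm}

For instance, almost every lifted LMI with $100$ visible variables can be
rewritten exactly with blocks of size $15$, and this is false for $14$.
The theorem leaves an ambiguity of one when $n$ exceeds a triangular
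number by $1$, $2$ or $3$. The value $D+1$ in (b) is not obtained from
neighborliness. It comes from a rigidity property of the incidence
variety between two intersections of quadrics.

The second result concerns hyperbolicity cones with arbitrary
singularities. Let $A(x)=\sum_{i=0}^nx_iA_i$ with linearly independent
$A_i$, and let $A(e)\succ0$. The form $f=\det A(x)$ is hyperbolic with
respect to $e$, its hyperbolicity cone is
$C_e(f)=\{x\colon A(x)\succeq0\}$, and its multiplicity at a real point
$x$ is the corank of $A(x)$.

\begin{thm}\label{hyp}
Let $n\ge2$, and let $m_0$ and $m$ be the smallest and the largest
multiplicity of $f=\det A(x)$ at a nonzero boundary point of $C_e(f)$.
\begin{itemize}
\item[(a)]
$\sxdeg C_e(f)\le m-m_0+2\le m+1$.
\item[(b)]
If $d\ge2n$ and the $A_i$ are generic, then
$\sxdeg C_e(f)=\max\{2,m\}$.
\end{itemize}
\end{thm}

In the situation of (b), the cone is therefore second-order cone
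representable if and only if its boundary has no point of multiplicity
$\ge3$ apart from the origin. This is always the case for $n\le5$. The
lifts with blocks of size $m+1$ are explicit, and for fixed dimension and
condition number they have only $O(d)$ blocks (Proposition \ref{size}).
For $m=m_0$ the conclusion of (a) is a special case of
\cite{sch:smooth}, where no determinantal representation is needed.

Theorems \ref{generic}(a) and \ref{hyp}(a) come from one principle. Call
$(X,Y)$ a \emph{complementary pair} for \eqref{shadow} if
$X=A_0+\sum x_iA_i+\sum y_jB_j\succeq0$ for some $x,y$, if $Y\succeq0$ is
nonzero with $\tr(B_jY)=0$ for all $j$, and if $XY=0$. Such pairs are the
primal and dual optimal solutions that arise when linear functions are
minimized over $K$. The \emph{defect} of the pair is
$d-\rk X-\rk Y$. Defect zero is known as strict complementarity.

\begin{thm}\label{defect}
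Assume that the LMI in \eqref{shadow} is strictly feasible and has a
compact solution set in $\R^{n+p}$. If every complementary pair has defect
at most $k$, then $\sxdeg(K)\le k+2$. In particular, if all pairs are
strictly complementary, $K$ is second-order cone representable.
\end{thm}

This bound is attained for every $k$. It is enough to check the hypothesis
on suitable compact families of pairs, see Proposition \ref{conic}.

Several ingredients of the proofs are borrowed. The passage between
lifts and factorizations is due to Gouveia, Parrilo and Thomas
\cite{gpt}. The idea of working locally at a pair consisting of a point
and a supporting functional, and of measuring block size by tensor rank,
is Scheiderer's \cite{sch:plane,sch:smooth}. Lemma \ref{split} is a
relative of the chordal and arrow decompositions of sparse matrices
\cite{ahmr,ko}. Our dimension counts are parametric versions of the
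genericity of strict complementarity \cite{aho}; for the geometry of
generic shadows see also \cite{ss}. We do not know whether the extension
degree of \emph{every} spectrahedron is bounded in terms of its dimension.

Section \ref{slack} collects what we need about factorizations. Theorem
\ref{defect} is proved first, in Section \ref{proof3}. Theorems \ref{hyp}
and \ref{generic} follow in Sections \ref{proof2} and \ref{proof1}.

\emph{Conventions}: $\sfS^d$ is the space of real symmetric
$d\times d$-matrices, of dimension $N=\binom{d+1}2$, with inner product
$\bil XY=\tr(XY)$. For a subspace $L$, the cone of positive semidefinite
matrices in $L$ is $L_+$. If $X,Y\succeq0$, then $\bil XY=0$ implies
$XY=0$. The matrices of corank $\mu$ have codimension $\binom{\mu+1}2$ in
$\sfS^d$. \emph{Generic} means outside a semialgebraic set of smaller
dimension, and \emph{almost all} refers to Lebesgue measure. For
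semialgebraic geometry we refer to \cite{bcr}.


\section{Factorizations of slack functions}\label{slack}

\begin{lab}\label{flags}
It is convenient to work with cones. A \emph{flag} is a pair of subspaces
$M\subset L\subset\sfS^d$. It defines the cone
$$C(L,M)\>=\>\text{image of $L_+$ in $L/M$}.$$
The flag is \emph{regular} if both $L$ and $M^\perp$ contain a positive
definite matrix. The second condition is equivalent to $M_+=\{0\}$. For a
regular flag, $C=C(L,M)$ is closed and pointed and has non-empty
interior. By semidefinite duality, its dual cone $C^*$ is the image of
$(M^\perp)_+$ in $(L/M)^*=M^\perp/L^\perp$. A \emph{complementary pair} of
the flag consists of nonzero $X\in L_+$ and $Y\in(M^\perp)_+$ with $XY=0$.
Its defect is again $d-\rk X-\rk Y$.
\end{lab}

\begin{lab}\label{affine}
To the LMI \eqref{shadow} we attach the flag $M=\spn(B_j)$,
$L=\spn(A_i,B_j)$. Then $K$ is the preimage of $C=C(L,M)$ under an affine
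map $\R^n\to L/M$, and so $\sxdeg(K)\le\sxdeg(C)$.

Suppose that the LMI is strictly feasible with compact solution set. Then
$A_1,\dots,A_n$, $B_1,\dots,B_p$ are linearly independent, and their span
$L_0$ contains no nonzero positive semidefinite matrix. Hence the flag is
regular, $L_0$ is a hyperplane in $L$, and $L_+\smallsetminus\{0\}$ lies
strictly on one side of $L_0$. So $K$ is a compact base of $C$. These
hypotheses on the LMI are open conditions. Every regular flag arises from
such an LMI: take $A_0\succ0$ in $L$, and take $L_0=L\cap Y^\perp$ for
some $Y\succ0$ in $M^\perp$.
\end{lab}

\begin{dfn}
Let $\cX,\cY$ be sets and let $\rho\ge1$. A function
$\sigma\colon\cX\times\cY\to\R$ is \emph{$\rho$-factorable} if there are
finitely many maps $\Phi_\nu\colon\cX\to\sfS^\rho_+$ and
$\Psi_\nu\colon\cY\to\sfS^\rho_+$ with
\begin{equation}\label{fact}
\sigma(x,y)\>=\>\sum_\nu\bil{\Phi_\nu(x)}{\Psi_\nu(y)}.
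\end{equation}
No continuity is required of these maps.
\end{dfn}

The next lemma is a version of the factorization theorem of \cite{gpt}. We
include the short proof.

\begin{lem}\label{gptlemma}
Let $C$ be a closed pointed convex cone with non-empty interior, and let
$K$ be a compact base of $C$.
\begin{itemize}
\item[(a)]
Let $\cX$ be a family of points that generates $C$ as a convex cone. Let
$\cY$ be a family of functionals that cuts out $C$, that is,
$C=\{x\colon\bil xy\ge0$ for all $y\in\cY\}$. If the pairing is
$\rho$-factorable on $\cX\times\cY$, then $\sxdeg(C)\le\rho$.
\item[(b)]
If $\sxdeg(K)\le\rho$, the pairing is $\rho$-factorable on $C\times C^*$
with semialgebraic maps $\Phi_\nu$, $\Psi_\nu$.
\end{itemize}
Consequently the bound $\sxdeg\le\rho$ holds either for all or for none of
$K$, $C$ and $C^*$.
\end{lem}

\begin{proof}
(a) Consider the set of all $x$ for which there are matrices
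$U_\nu\in\sfS^\rho_+$ with $\bil xy=\sum_\nu\bil{U_\nu}{\Psi_\nu(y)}$ for
all $y\in\cY$. It is a convex cone that contains $\cX$ and is contained in
$C$, so it equals $C$. The equations are linear in $(x,U_\nu)$, and
finitely many of them suffice.

(b) Since $K$ contains no line, the value of the matrix in a lifted LMI for
$K$ determines $x$. So $K=\pi(H\cap P)$, where $P$ is a product of positive
semidefinite cones of size $\le\rho$, the set $H$ is an affine subspace and
$\pi$ is an affine map. The faces of $P$ are again such products, so we may
assume that $H$ meets the interior of $P$. By duality, for each $y\in C^*$
there are $\Psi(y)\in P$ and $c(y)\ge0$ with
$\bil{\pi(U)}y=\bil U{\Psi(y)}+c(y)$ for all $U\in H$. Choose $\Psi$, $c$
and a section $\Phi\colon K\to H\cap P$ of $\pi$ semialgebraically, and
extend $(\Phi,1)$ from $K$ to $C$ by homogeneity.
\end{proof}

\begin{lem}\label{local}
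Let $\cX,\cY$ be compact spaces. If every point of $\cX\times\cY$ has a
product neighborhood on which $\sigma$ is $\rho$-factorable, then $\sigma$
is $\rho$-factorable.
\end{lem}

\begin{proof}
Cover $\cX\times\cY$ by finitely many such products $\cX_i\times\cY_i$.
Partition $\cX$ into the atoms of the Boolean algebra generated by the
$\cX_i$, and do likewise for $\cY$. A product of two atoms lies in some
$\cX_i\times\cY_i$. Restrict the corresponding maps to the two atoms,
extend them by zero, and sum over all pairs of atoms.
\end{proof}

\begin{lab}\label{polytope}
We'll use two consequences of the fact that a point has arbitrarily small
neighborhoods that are polytopes.

First, let $X_0,Y_0\in\sfS^d$ with $\bil{X_0}{Y_0}>0$. Choose such a
neighborhood of $X_0$ whose vertices $X_i$ satisfy $\bil{X_i}{Y_0}>0$, and
write its points as convex combinations $X=\sum_i\lambda_i(X)X_i$. Then
$\bil XY=\sum_i\lambda_i(X)\bil{X_i}Y$, so the pairing is $1$-factorable
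near $(X_0,Y_0)$.

Second, for every positive definite matrix $E_0$ there are finitely many
unit vectors $a_i$ such that the cone generated by the $a_ia_i^t$ is a
neighborhood of $E_0$. Indeed, take a polytope neighborhood with positive
definite vertices, and take orthonormal eigenbases of these vertices.
\end{lab}

\begin{lem}\label{split}
Let $X\in\sfS^d_+$ and $r\ge1$. Assume that the upper left $r\times r$
block $E$ of $X$ is positive definite, and that
$E=\sum_{i=1}^l\lambda_ia_ia_i^t$ with $\lambda_i\ge0$ and $a_i\in\R^r$.
Then $X=\sum_{i=1}^lX_i$ with $X_i\succeq0$ and
$\im X_i\subset\R a_i\oplus\R^{d-r}$.
\end{lem}

\begin{proof}
Write $X=\bigl(\begin{smallmatrix}E&P^t\\P&R\end{smallmatrix}\bigr)$. The
Schur complement $X^s=R-PE^{-1}P^t$ is positive semidefinite, and
\begin{equation}\label{schur}
X\>=\>\begin{pmatrix}I\\PE^{-1}\end{pmatrix}E
\begin{pmatrix}I\\PE^{-1}\end{pmatrix}^{\!t}
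+\begin{pmatrix}0&0\\0&X^s\end{pmatrix}.
\end{equation}
Insert the expression for $E$ into the first term, and add the second term
to any one of the resulting summands.
\end{proof}


\section{Proof of Theorem \ref{defect}}\label{proof3}

We prove a more flexible statement. The point is to split the primal and
the dual matrix at the same time. The pieces are still large, but any two
of them interact only through a space of dimension $k+2$.

\begin{prop}\label{conic}
Let $M\subset L$ be a regular flag and $C=C(L,M)$. Let $\cX\subset L_+$ and
$\cY\subset(M^\perp)_+$ be compact sets of nonzero matrices, such that the
image of $\cX$ generates $C$ and $\cY$ cuts out $C$. If every complementary
pair in $\cX\times\cY$ has defect at most $k$, then $\sxdeg(C)\le k+2$.
\end{prop}

\begin{proof}
By Lemmas \ref{gptlemma} and \ref{local} it suffices to show that $\bil XY$
is $(k+2)$-factorable near each $(X_0,Y_0)\in\cX\times\cY$. By
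\ref{polytope} we may assume $X_0Y_0=0$. Let $r=\rk X_0$, $s=\rk Y_0$ and
$k'=d-r-s\le k$. In suitable orthonormal coordinates on
$\R^d=\R^r\oplus\R^{k'}\oplus\R^s$ we have
$$X_0=\diag(E_0,0,0),\qquad Y_0=\diag(0,0,F_0)$$
with $E_0,F_0\succ0$. Choose unit vectors $a_i\in\R^r$ for $E_0$ and
$b_j\in\R^s$ for $F_0$ as in \ref{polytope}. By Lemma \ref{split}, all
$X\in\cX$ near $X_0$ and all $Y\in\cY$ near $Y_0$ are sums $X=\sum_iX_i$
and $Y=\sum_jY_j$ of positive semidefinite matrices with
$$\im X_i\subset\R a_i\oplus\R^{k'}\oplus\R^s,\qquad
\im Y_j\subset\R^r\oplus\R^{k'}\oplus\R b_j.$$
Here $X_i$ depends only on $X$, and $Y_j$ only on $Y$.

Let $T_{ij}=\diag(a_i,I_{k'},b_j)$, a constant matrix of size
$d\times(k'+2)$. If $\xi=(\xi_1,\xi_2,\xi_3)$ lies in $\im X_i$ and
$\eta=(\eta_1,\eta_2,\eta_3)$ lies in $\im Y_j$, then
$a_ia_i^t\xi_1=\xi_1$ and $b_jb_j^t\eta_3=\eta_3$. Hence
$$(T_{ij}^t\xi)^t(T_{ij}^t\eta)\>=\>
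\xi_1^ta_ia_i^t\eta_1+\xi_2^t\eta_2+\xi_3^tb_jb_j^t\eta_3\>=\>\xi^t\eta.$$
Since $X_i$ and $Y_j$ are sums of matrices $\xi\xi^t$ and $\eta\eta^t$ with
such $\xi$ and $\eta$, it follows that
$$\bil XY\>=\>\sum_{i,j}\bil{X_i}{Y_j}\>=\>
\sum_{i,j}\bil{T_{ij}^tX_iT_{ij}}{T_{ij}^tY_jT_{ij}}.$$
This is a factorization by matrices of size $k'+2$.
\end{proof}

\begin{lab}\label{allpairs}
The matrices of trace one in $L_+$ and in $(M^\perp)_+$ are always an
admissible choice for $\cX$ and $\cY$. Under the hypotheses of Theorem
\ref{defect} the flag is regular, and its complementary pairs are those of
the LMI, up to scaling (\ref{affine}). So the theorem follows. \qed
\end{lab}

\begin{examples}
1.\enspace
Let $L=\sfS^{k+2}$ and $M=0$. Every complementary pair has defect $\le k$,
and $\sxdeg(\sfS^{k+2}_+)=k+2$ by \cite{av}. So the bound cannot be
lowered.
\smallskip

2.\enspace
In the same example, every linear objective on the matrices of trace one
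has \emph{some} strictly complementary pair of solutions. This weaker
property therefore gives no bound.
\smallskip

3.\enspace
Read backwards, the theorem restricts all semidefinite formulations of a
given set. If $\sxdeg(K)=\rho\ge3$, every compact strictly feasible lift of
$K$ has a complementary pair of defect at least $\rho-2$.
\end{examples}


\section{Proof of Theorem \ref{hyp}}\label{proof2}

In this section $M=0$ and $L=\spn(A_0,\dots,A_n)$. We identify $C_e(f)$
with $C=L_+$, and let $\cX$ be the set of matrices of trace one in $C$.

\begin{lab}
To prove part (a), let $\cY$ be the compact set of all orthogonal
projectors of rank $m_0$. We claim that $\cY$ cuts out $C$. Given
$X\in L\smallsetminus C$, choose $X_1\succ0$ in $L$ that is not a multiple
of $X$. The segment from $X_1$ to $X$ contains a nonzero boundary point
$X_2$ of $C$. Some $Y\in\cY$ has its image in $\ker X_2$. From
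$\bil{X_1}Y>0$ and $\bil{X_2}Y=0$ we get $\bil XY<0$, which proves the
claim. A complementary pair $(X,Y)\in\cX\times\cY$ has defect
$\dim\ker X-m_0\le m-m_0$. So (a) follows from Proposition \ref{conic}.
\qed
\end{lab}

The bound $m+1$ can be made quantitative. We use the operator norm.

\begin{prop}\label{size}
Let $A(x)=I+\sum_{i=1}^nx_iA_i$, and let
$K=\{x\in\R^n\colon A(x)\succeq0\}$ be compact. Let $1\le m<d$ and
$\kappa\ge1$ be such that, for all $x\in K$, the matrix $A(x)$ has norm
$\le\kappa$ and has at most $m$ eigenvalues smaller than $1/\kappa$. Then
there are at most $d\,(10n\kappa^2)^n$ matrices $T_\nu$ of size
$d\times(m+1)$ with
$$K\>=\>\Bigl\{x\colon\exists\,U_\nu\in\sfS^{m+1}_+\ \
A(x)=\sum_\nu T_\nu U_\nu T_\nu^t\Bigr\}.$$
\end{prop}

\begin{proof}
The $A_i$ are linearly independent since $K$ is compact. After a linear
change of coordinates they form an Auerbach basis of their span, which
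means $\|A_i\|=1$ and $|x_j|\le\|\sum_ix_iA_i\|$. Then
$K\subset[-\kappa,\kappa]^n$. Cut this cube into at most $(5n\kappa^2)^n$
cubes of side $\le1/(2n\kappa)$.

Consider a small cube containing a point $x_0\in K$. In a suitable
orthonormal basis, the upper left block $E(x)$ of $A(x)$ of size $d-m$
satisfies $E(x_0)\succeq I/\kappa$. So $E(x)\succ0$ on the whole small
cube. Let the $a_i$ run through orthonormal eigenbases of $E$ at its $2^n$
vertices. Then $E(x)$ is a nonnegative combination of the $a_ia_i^t$
throughout the cube. By Lemma \ref{split}, for $x\in K$ in the cube, $A(x)$
is a sum of positive semidefinite matrices supported on at most $2^nd$
fixed subspaces of dimension $m+1$. Let the columns of the $T_\nu$ be bases
of these subspaces, for all small cubes that meet $K$. This gives the
inclusion ``$\subset$'', and the other one is obvious.
\end{proof}

For part (b) we need some properties of generic subspaces.

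\begin{lem}\label{gensub}
A generic subspace $L\subset\sfS^d$ of dimension $n+1$ has the following
properties, for every nonzero $X\in L$.
\begin{itemize}
\item[(i)]
There is no nonzero $Y\in L^\perp$ with $XY=0$.
\item[(ii)]
The corank $\mu$ of $X$ satisfies $\binom{\mu+1}2\le n$.
\item[(iii)]
If $d\ge2n$, then $X'v\notin\ker X$ for all $0\ne v\in\ker X$ and all
$X'\in L\smallsetminus\R X$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\mu\ge1$. The lines $\R X$ with $X$ of corank $\mu$ form a set of
dimension $\delta=N-1-\binom{\mu+1}2$. Containing a given line is a
condition of codimension $N-n-1$ on $L$. This gives (ii).

The pairs $(\R X,\R Y)$ with $XY=0$ form a set of dimension
$\delta+\binom{\mu+1}2-1=N-2$. For each of them, the subspaces with
$X\in L\subset Y^\perp$ have codimension
$$(n+1)(N-n-1)-n(N-n-2)\>=\>N-1.$$
This gives (i), which is trivial when $L=\sfS^d$.

For (iii), the map $X'\mapsto X'v$ from $\sfS^d$ to $\R^d$ is onto, so
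$X'v\in\ker X$ imposes $d-\mu$ linear conditions. The triples
$(\R X,\,\R v,\,\R X+\R X')$ violating (iii) thus form a set of dimension at
most
$$\delta+(\mu-1)+(N-d+\mu-2)\>\le\>2N-d-3,$$
because $2\mu-\binom{\mu+1}2\le1$. Containing a given plane has codimension
$2(N-n-1)$, which is larger than this when $d\ge2n$.
\end{proof}

\begin{lab}
Let $d\ge2n$, and let $L$ be as in Lemma \ref{gensub}. We show
$\sxdeg(C)\le\max\{2,m\}$. Let $\cY$ be the compact set of pairs $(X',v)$
with $X'\in\cX$ and $v$ a unit vector in $\ker X'$. The functionals
$X\mapsto v^tXv$, indexed by $\cY$, cut out $C$ by the argument used for
(a). By \ref{gptlemma}, \ref{local} and \ref{polytope}, we only have to
factor $v^tXv$ near a point $(X_0,(X_0',v_0))$ with $X_0v_0=0$. Property
(iii) forces $X_0'=X_0$.

Choose coordinates with $\ker X_0=0\oplus\R^\mu$, where $\mu\le m$. Let
$H_1,\dots,H_n$ be a basis of the matrices of trace zero in $L$, and write
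$X=X_0+\sum x_iH_i$ and $X'=X_0+\sum x_i'H_i$. Let $G(v)$ be the matrix
whose $i$-th column consists of the first $d-\mu$ entries of $H_iv$. By
(iii), $G(v_0)$ has rank $n$. Since $Xv=(X-X')v$, the first $d-\mu$ entries
of $Xv$ form the vector $G(v)(x-x')$. So \eqref{schur} gives
\begin{equation}\label{twoterms}
v^tXv\>=\>(x-x')^t\,G(v)^tE^{-1}G(v)\,(x-x')\>+\>v_2^tX^sv_2,
\end{equation}
where $v_2\in\R^\mu$ is the second component of $v$. The last term is
$\mu$-factorable.

For $X$ near $X_0$ write $E^{-1}=\sum_i\lambda_i(X)P_i$, with
$\lambda_i\ge0$ and finitely many fixed matrices $P_i\succ0$. Each matrix
$G(v_0)^tP_iG(v_0)$ is positive definite. By \ref{polytope}, for $v$ near
$v_0$ we have $G(v)^tP_iG(v)=\sum_j\gamma_{ij}(v)\,c_{ij}c_{ij}^t$ with
$\gamma_{ij}\ge0$ and fixed vectors $c_{ij}\in\R^n$. The first term in
\eqref{twoterms} is therefore
$$\sum_{i,j}\lambda_i(X)\,\gamma_{ij}(v)\,
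\bigl(c_{ij}^tx-c_{ij}^tx'\bigr)^2.$$
This is $2$-factorable, since $(\alpha-\beta)^2=\bil{\xi\xi^t}{\eta\eta^t}$
for $\xi=(\alpha,1)^t$ and $\eta=(1,-\beta)^t$. (An identity of this shape
is also the key step in \cite{sch:smooth}.)
\end{lab}

\begin{lab}
For the reverse inequality let $0\ne X\in C$ have corank $m$. The linear
section $C^*\cap X^\perp$ of $C^*$ is the image of
$\{Y\succeq0\colon XY=0\}\cong\sfS^m_+$ in $\sfS^d/L^\perp$. By
\ref{gensub}(i) this image is linearly isomorphic to $\sfS^m_+$. Lemma
\ref{gptlemma} and \cite{av} now give $\sxdeg(C)\ge m$. Any two matrices in
a proper face of $C$ have a common kernel vector, so they are proportional
by \ref{gensub}(iii). As $\dim C\ge3$, the cone $C$ is not polyhedral, and
$\sxdeg(C)\ge2$. This proves Theorem \ref{hyp}(b). Note that $m\le2$ for
$n\le5$, by \ref{gensub}(ii). \qed
\end{lab}


\section{Proof of Theorem \ref{generic}}\label{proof1}

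\begin{lab}
We begin with the upper bound. On the tuples $(A_i,B_j)$ for which $M$ and
$L$ have maximal dimension, the map to flags is a submersion. By
\ref{affine} it therefore suffices to bound $\sxdeg C(L,M)$ for generic
flags with $\dim L/M\le n+1$. Cones of dimension $\le1$ are polyhedral, and
$D$ is monotone in $n$. So we may assume $\dim L/M=n+1$ and $\dim M=p$.

If a subspace contains a nonzero $X\succeq0$ but no positive definite
matrix, it is orthogonal to a nonzero $Y\succeq0$, and then $XY=0$. By
\ref{gensub}(i) this happens neither for $L$ nor for $M$. So a generic flag
is regular, unless $L_+=\{0\}$ or $M$ contains a positive definite matrix.
In these two cases $C(L,M)$ is $\{0\}$ or $L/M$.

Consider all pairs $X,Y\succeq0$ of trace one with $XY=0$ and defect $k$.
The map $(X,Y,s,t)\mapsto sX-tY$, for $s,t>0$, is injective, and its values
have corank $k$. So these pairs form a set of dimension at most
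$$N-\tbinom{k+1}2-2.$$
Fix one of them, and consider the regular flags for which it is a
complementary pair. The condition $M\subset Y^\perp$ has codimension $p$.
Regularity implies $X\notin M$, so for given $M$ the condition $X\in L$ has
codimension $N-p-(n+1)$. The total is $N-n-1$. Hence all complementary
pairs of a generic regular flag satisfy $\binom{k+1}2\le n-1$, which means
$k\le D-1$. By \ref{conic} and \ref{allpairs} this proves part (a). \qed
\end{lab}

\begin{lab}\label{setup}
We turn to part (b). By \ref{affine} and Lemma \ref{gptlemma}, it is enough
to find a non-empty open set of regular flags with $\dim L/M=n+1$, almost
all of which give the stated value of $\sxdeg C(L,M)$. We identify
symmetric matrices with quadratic forms. Put $l=d-1$, and let
$u=(u_0,\dots,u_l)$ and $v=(v_0,\dots,v_l)$ be coordinates on two copies of
$\R^d$. With $w_i=v_{l-i}/\binom li$, put
$$Q_i^0=u_0u_{i+1}-u_1u_i,\qquad B_i^0=w_0w_{i+1}-w_1w_i
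\qquad(1\le i\le d-2).$$
These forms vanish on the rational normal curves $u_i=t^i$ and $w_i=s^i$,
respectively. On the product of the two curves, the bilinear form
$q=\sum_iu_iv_i$ equals $(t+s)^l$.
\end{lab}

\begin{lab}
First we realize the value $D$, taking $d=D$ and $p=0$. If
$n=\binom{D+1}2$, a generic set \eqref{shadow} is affinely isomorphic to
$\sfS^D_+$, and we are done by \cite{av}. Otherwise $c=N-n-1$ satisfies
$0\le c\le d-2$. Let $L=\{Q_1,\dots,Q_c\}^\perp$ with $Q_i$ close to
$Q_i^0$. By the implicit function theorem, the forms
$Q_1,\dots,Q_c,Q^0_{c+1},\dots,Q^0_{d-2}$ vanish on a Nash arc
$u(t)=(1,t,\dots)$ whose Wronskian is nonzero. No subarc lies in a
hyperplane, so in particular $L$ contains a positive definite matrix.

What follows is a variant of the neighborliness argument of \cite{fa,av}.
Suppose $\sxdeg(L_+)\le\rho<d$. By Lemma \ref{gptlemma}(b), the function
$q(u(t),v)^2=\bil{u(t)u(t)^t}{vv^t}$ has a factorization \eqref{fact} in
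which, on some interval, all $\Phi_\nu(t)$ are analytic. Let $E_\nu$ be the
sum of the images of the $\Phi_\nu(t)$ over this interval. Since
$\dim E_\nu\le\rho$, some $\rho$ of these images already span $E_\nu$. By
analyticity this holds for a dense open set of tuples
$(t_1,\dots,t_\rho)$, so one tuple works for all $\nu$. Choose $v\ne0$
orthogonal to all $u(t_i)$. Then $\Psi_\nu(v)$ annihilates $E_\nu$ for
every $\nu$. So $q(u(t),v)$ vanishes on the interval, a contradiction.
Hence $\sxdeg(L_+)=d=D$.
\end{lab}

\begin{lab}\label{params}
From now on let $n\ge\binom D2+4$. Write $n=\binom D2+a+b$ with $a,b\ge2$,
and put
$$d=D+1,\qquad c=d-1-a,\qquad p=d-1-b.$$
Since $a+b\le D$ we have $2\le c,\,p\le d-3$. Let $\cP$ be the variety of
tuples $(Q,B)$, where $Q_1,\dots,Q_c$ are linearly independent symmetric
matrices, so are $B_1,\dots,B_p$, and $\tr(Q_iB_j)=0$ for all $i,j$. It is
smooth, irreducible and defined over $\Q$, being open in a vector bundle
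over the space of the $B$, and likewise over the space of the $Q$. A real
point of $\cP$ gives the flag $M=\spn(B_j)\subset L=\{Q_i\}^\perp$, with
$$\dim L/M\>=\>N-c-p\>=\>\tbinom{d-1}2+1+a+b\>=\>n+1.$$
The map from $\cP(\R)$ to flags is a submersion.

The first $c$ forms $Q_i^0$ and the first $p$ forms $B_j^0$ give a point
$(Q^0,B^0)$ of $\cP(\Q)$. Indeed, the nonzero entries of these $Q_i^0$ have
index sum $\le d-2$, and those of the $B_j^0$ have index sum $\ge d$. Its
flag is regular, because both rational normal curves span $\R^d$.

Fix a real point $(Q,B)$ close to $(Q^0,B^0)$ that lies on no proper
subvariety of $\cP$ defined over $\Q$. Almost all points near $(Q^0,B^0)$
are of this kind. We will show $\sxdeg C(L,M)=d$. Consider the complex
projective varieties
$$V=\{u\in\PP^l\colon Q_1(u)=\dots=Q_c(u)=0\},\quad
W=\{v\in\PP^l\colon B_1(v)=\dots=B_p(v)=0\},$$
and let $Z\subset V\times W$ be the hypersurface $q=0$.
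\end{lab}

\begin{lem}\label{bertini}
\begin{itemize}
\item[(i)]
$V$ and $W$ are smooth and irreducible, of dimensions $a$ and $b$, and lie
in no hyperplane.
\item[(ii)]
The set $\Sigma$ of points of $Z$ at which the differential of $q$ vanishes
along $V$ or along $W$ has dimension $\le a+b-3$.
\item[(iii)]
$Z$ contains no product $T\times T'$ of prime divisors $T\subset V$ and
$T'\subset W$.
\end{itemize}
\end{lem}

\begin{proof}
Since $(p-1)+(d-1)<N-1$, the complex span of the $B_j$ contains no matrix of
rank one. So the quadrics orthogonal to all $B_j$ have no common zero, and
they define a finite morphism on $\PP^l$. The $Q_i$ are members of this
linear system that are generic over the field $\Q(B)$. Bertini's theorems
\cite[Thm.~6.3]{jou} therefore apply to the $Q_i$ on every variety that is
defined over $\Q(B)$ and maps to $\PP^l$. The same holds with the roles of
$Q$ and $B$ exchanged. So $V$ and $W$ are smooth irreducible complete
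intersections of quadrics, which gives (i).

The conormal variety of $W$, consisting of the pairs $(u,v)$ for which the
hyperplane $u$ is tangent to $W$ at $v$, has dimension $l-1$. Its part over
$V$ thus has dimension $\le l-1-c=a-1\le a+b-3$. Together with the
symmetric statement this is (ii).

Suppose $T\times T'\subset Z$, and let $W^\vee$ be the dual variety of $W$.
For $u\in T\smallsetminus W^\vee$, the section of $W$ by the hyperplane $u$
is smooth, and it is connected since $b\ge2$. So it equals $T'$ as a
divisor. By (i) this can hold for at most one $u$. As $\dim T\ge1$, we
conclude $T\subset V\cap W^\vee$. Now
$\dim(V\cap W^\vee)\le\dim W^\vee-c$, so $W^\vee$ is a hypersurface. It has
degree $\ge2$ by biduality. By Bertini, $V\cap W^\vee$ is irreducible and
generically reduced, its dimension being $a-1\ge1$. Hence
$\deg T\ge2\deg V$. But $T$ is a component of the section of $V$ by any
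hyperplane $v\in T'$, so $\deg T\le\deg V$. This contradiction proves (iii).
\end{proof}

We regard $q$ as a function on the affine charts $u_0=1$ and $w_0=1$. Tensor
products are taken over $\C$. The \emph{rank} of a tensor is the least
number of elementary tensors with that sum. The next lemma says that $Z$
cannot be split by passing to algebraic functions on the two factors. This
is where $a,b\ge2$ is essential.

\begin{lem}\label{prime}
For any finite field extensions $F$ of $\C(V)$ and $F'$ of $\C(W)$, the
element $q$ generates a prime ideal of $F\otimes F'$.
\end{lem}

\begin{proof}
Let $\tilde V$ and $\tilde W$ be the normalizations of $V$ in $F$ and of $W$
in $F'$, and let $\tilde Z\subset\tilde V\times\tilde W$ be the pull-back of
the divisor $Z$. It is ample. We use Grothendieck's connectedness theorem
\cite[Exp.~XIII, \S2]{sga2}: an effective ample divisor on an irreducible
projective variety of dimension $g\ge3$ remains connected after removing a
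closed subset of dimension $\le g-3$. Here $g=a+b$.

Choose divisors $T\subset V$ and $T'\subset W$ outside of which the two
covers are \'etale. Remove from $\tilde Z$ the points over $\Sigma$, the
points over $Z\cap(T\times T')$, and the singular points of
$\tilde V\times\tilde W$. The first two sets have dimension $\le g-3$ by
\ref{bertini}(ii) and (iii). So does the third, because normal varieties
are smooth in codimension one, and because by \ref{bertini}(i) the fibres of
$Z\to V$ and $Z\to W$ have dimensions $b-1$ and $a-1$.

At each remaining point one of the two covers is \'etale, and the
differential of $q$ along that factor is nonzero. So what remains of the
scheme $\tilde Z$ is smooth, connected and dense. Hence $\tilde Z$ is a
prime divisor, and it dominates both factors. The ring $F\otimes F'$ is
obtained from the coordinate ring of a product of smooth affine open sets
by inverting the nonzero functions on each factor. The assertion follows.
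\end{proof}

\begin{lem}\label{rank}
With $F$ and $F'$ as before, every nonzero multiple of $q$ in $F\otimes F'$
has rank at least $d$.
\end{lem}

\begin{proof}
Suppose that $h\ne0$ and that $qh$ has rank $\le l$. There are a
$\C(V)$-linear map $\lambda\colon F\to\C(V)$ and a $\C(W)$-linear map
$\lambda'\colon F'\to\C(W)$ with $(\lambda\otimes\lambda')(h)\ne0$. The map
$\lambda\otimes\lambda'$ commutes with multiplication by $q$ and does not
increase rank. After applying it and clearing denominators, we have
polynomials $h(u,v)$, $f_i(u)$, $g_i(v)$ with
\begin{equation}\label{lowrank}
qh\>=\>\sum_{i=1}^lf_ig_i\quad\text{and}\quad h\ne0
\end{equation}
on the affine part of $V\times W$.

We now specialize to $(Q^0,B^0)$. The coefficients of $Q$, $B$ and of these
polynomials generate a field $k_0$ of finite type over $\Q$. Take \'etale
coordinates on $\cP$, defined over $\Q$ and centered at $(Q^0,B^0)$. Set
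them equal to $\gamma_i\epsilon$, where the $\gamma_i\in\C$ are
algebraically independent. This gives a point of $\cP(\C\lpow\epsilon\rpow)$
that is generic over $\Q$, hence an embedding of $\Q(Q,B)$ into
$\C(\!(\epsilon)\!)$. It extends to an embedding of $k_0$ into the field of
Puiseux series. After replacing $\epsilon$ by a root, we may thus regard
\eqref{lowrank} as a statement over $\C(\!(\epsilon)\!)$, where $(Q,B)$ has
coefficients in $\C\lpow\epsilon\rpow$ and reduces to $(Q^0,B^0)$. The
varieties $V$ and $W$ are still geometrically integral.

By the implicit function theorem, the equations $Q_i=0$ express
$u_2,\dots,u_{c+1}$ as power series in $\epsilon$ and the variables
$$t=u_1,\qquad x_i=u_i-u_1^i\quad(c+2\le i\le l).$$
In the same way we use $s=w_1$ and $y_j=w_j-w_1^j$ ($p+2\le j\le l$) on $W$.
Since $V\times W$ is integral, the expansion of $h$ is nonzero. After
multiplying by a power of $\epsilon$, it lies in
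$\C\lpow\epsilon,t,x,s,y\rpow$ and is not divisible by $\epsilon$. Arrange
the coefficients of $qh$ in a matrix over $\C\lpow\epsilon\rpow$, with rows
indexed by the monomials in $(t,x)$ and columns by the monomials in
$(s,y)$. This matrix has rank $\le l$, and so has its reduction modulo
$\epsilon$.

Put $\epsilon=0$. Then, for each of the variables $x_i$ and $y_j$ in turn,
divide $h$ by the highest possible power of that variable and set the
variable equal to zero. Each step passes to a submatrix. At the end we are
on the two rational normal curves. So by \ref{setup} there is a nonzero
$h_0\in\C\lpow t,s\rpow$ with
$$(t+s)^l\,h_0(t,s)\>=\>\sum_{i=1}^r\varphi_i(t)\psi_i(s),\qquad r\le l,$$
where we may take the $\varphi_i$ linearly independent. Differentiating with
respect to $t$ and putting $s=-t$ gives
$\sum_i\varphi_i^{(j)}(t)\psi_i(-t)=0$ for $0\le j<r$. The Wronskian of the
$\varphi_i$ is nonzero, so all $\psi_i$ vanish. This contradicts $h_0\ne0$.
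\end{proof}

\begin{lab}
We can now complete the proof of Theorem \ref{generic}(b). Clearly
$\rho=\sxdeg C(L,M)$ is at most $d$. For real points $u$ of $V$ and $v$ of
$W$ in the affine charts we have $uu^t\in L_+$ and $vv^t\in(M^\perp)_+$. So
Lemma \ref{gptlemma}(b) gives semialgebraic maps into $\sfS^\rho_+$ with
\begin{equation}\label{qsquare}
q(u,v)^2\>=\>\sum_\nu\bil{\Phi_\nu(u)}{\Psi_\nu(v)}.
\end{equation}

For the tuple $(Q^0,B^0)$, the function $q$ vanishes at $u=(1,0,\dots,0)$,
$v=(0,\dots,0,1)$. There $u_l$ is one of the local coordinates on $V$,
since $a\ge2$, and $\partial q/\partial u_l=1$. As $(Q,B)$ is close to
$(Q^0,B^0)$, the set $Z(\R)$ contains a Nash manifold of dimension $a+b-1$.
The $\Phi_\nu$ and $\Psi_\nu$ are Nash outside proper subvarieties of $V$
and $W$, and the part of $Z$ over any proper subvariety of $V$ or $W$ has
dimension $\le a+b-2$. Hence there are connected open semialgebraic sets
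$\Omega\subset V(\R)$ and $\Omega'\subset W(\R)$ on which all these maps are
Nash, such that $\Omega\times\Omega'$ contains a connected Nash manifold
$Z_0\subset Z(\R)$ of dimension $a+b-1$.

By \eqref{qsquare}, all products $\Phi_\nu(u)\Psi_\nu(v)$ vanish on $Z_0$,
but they do not all vanish on $\Omega\times\Omega'$. A suitable entry of one
of them is a nonzero function
$$\theta\>=\>\sum_{i=1}^\rho f_i(u)\,g_i(v)$$
that vanishes on $Z_0$, with Nash functions $f_i$ and $g_i$. Let $F$ and $F'$
be the finite extensions of $\C(V)$ and $\C(W)$ generated by the $f_i$ and
the $g_i$, and regard $\theta$ as a nonzero element of $F\otimes F'$.

The zeros of a nonzero algebraic function on $\Omega$ or $\Omega'$ lie on a
proper subvariety, so such a function does not vanish identically on $Z_0$.
Restriction therefore defines a homomorphism from $F\otimes F'$ to the field
of complex-valued meromorphic functions on $Z_0$. Its image has
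transcendence degree $a+b-1$, so its kernel is a prime ideal of height one.
The kernel contains $q$, hence it is generated by $q$ by Lemma \ref{prime}.
Thus $\theta$ is a nonzero multiple of $q$, and Lemma \ref{rank} gives
$\rho\ge d=D+1$. \qed
\end{lab}


\begin{thebibliography}{88}

\bibitem{ahmr}
J.~Agler, J.\,W.~Helton, S.~McCullough, L.~Rodman:
Positive semidefinite matrices with a given sparsity pattern.
Linear Algebra Appl.\ \textbf{107}, 101--149 (1988).

\bibitem{aho}
F.~Alizadeh, J.-P.\,A.~Haeberly, M.\,L.~Overton:
Complementarity and nondegeneracy in semidefinite programming.
Math.\ Program.\ \textbf{77}, 111--128 (1997).

\bibitem{av}
G.~Averkov:
Optimal size of linear matrix inequalities in semidefinite approaches to
polynomial optimization.
SIAM J.\ Appl.\ Algebra Geom.\ \textbf{3}, 128--151 (2019).

\bibitem{av2}
G.~Averkov:
Second-order cone representable slices of the positive semidefinite cone of
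size three.
arXiv:1909.08937.

\bibitem{bcr}
J.~Bochnak, M.~Coste, M.-F.~Roy:
\emph{Real Algebraic Geometry}.
Springer, Berlin, 1998.

\bibitem{fa}
H.~Fawzi:
On representing the positive semidefinite cone using the second-order cone.
Math.\ Program.\ \textbf{175}, 109--118 (2019).

\bibitem{gpt}
J.~Gouveia, P.\,A.~Parrilo, R.\,R.~Thomas:
Lifts of convex sets and cone factorizations.
Math.\ Oper.\ Res.\ \textbf{38}, 248--264 (2013).

\bibitem{sga2}
A.~Grothendieck:
\emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
Lefschetz locaux et globaux (SGA~2)}.
North-Holland, Amsterdam, 1968.

\bibitem{jou}
J.-P.~Jouanolou:
\emph{Th\'eor\`emes de Bertini et applications}.
Progr.\ Math.\ \textbf{42}, Birkh\"auser, Boston, 1983.

\bibitem{ko}
M.~Ko\v cvara:
Decomposition of arrow type positive semidefinite matrices with application
to topology optimization.
arXiv:1911.09412.

\bibitem{kn}
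M.~Kummer, T.~Netzer:
The generalized Lax conjecture for strictly hyperbolic polynomials.
arXiv:2609.24542.

\bibitem{ns}
T.~Netzer, R.~Sanyal:
Smooth hyperbolicity cones are spectrahedral shadows.
Math.\ Program.\ \textbf{153}, 213--221 (2015).

\bibitem{oai}
OpenAI:
Hyperbolicity cones without semidefinite lifts.
Preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{sa}
J.~Saunderson:
Limitations on the expressive power of convex cones without long chains of
faces.
SIAM J.\ Optim.\ \textbf{30}, 1033--1047 (2020).

\bibitem{sch:plane}
C.~Scheiderer:
Second-order cone representation for convex sets in the plane.
SIAM J.\ Appl.\ Algebra Geom.\ \textbf{5}, 114--139 (2021).

\bibitem{sch:curves}
C.~Scheiderer:
Convex hulls of curves in $n$-space.
Preprint, 2024.

\bibitem{sch:smooth}
C.~Scheiderer:
Smooth hyperbolicity cones are second-order cone representable.
arXiv:2509.17121.

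\bibitem{ss}
R.~Sinn, B.~Sturmfels:
Generic spectrahedral shadows.
SIAM J.\ Optim.\ \textbf{25}, 1209--1220 (2015).

\end{thebibliography}
\end{document}
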